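\documentclass[11pt,a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\vphi}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Failure of Lipschitz Selection for Convex-Valued Maps of Two Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In every infinite-dimensional Banach space we construct a Lipschitz family of compact convex sets, parametrized by the plane, which has no Lipschitz selection on any set of positive measure. Consequently, a pair of spaces has the Lipschitz selection property exactly when the domain has dimension at most one or the target has finite dimension. For Euclidean targets of dimension $k$, the selection constant of the plane is at least of order $k^{1/4}/\sqrt{\log k}$.
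\end{abstract}

\section{Introduction}

A classical way to pick a point from a compact convex set $K\subseteq\R^k$ is to take its Steiner point
$$s(K)=k\int_{S^{k-1}}\Big(\max_{y\in K}\ip{y}{\xi}\Big)\,\xi\,\md\xi,$$
where $\md\xi$ is the uniform probability measure on the sphere. This point belongs to $K$, and
\begin{equation}\label{eqn_Steiner}
|s(K)-s(K')|\le\sqrt{k}\,d_H(K,K'),
\end{equation}
where $d_H$ is the Hausdorff distance (see \cite{PY89,Vit85}). Hence every Lipschitz family of compact convex sets in $\R^k$ contains a Lipschitz family of points. In an infinite-dimensional Banach space, Michael's theorem \cite{Mic56} still provides a continuous family of points.

We ask how many parameters the family can have before ``continuous'' can no longer be improved to ``Lipschitz''. Let us make the question precise.

All linear spaces are real. For a Banach space $Y$, let $\Kk(Y)$ be the set of nonempty compact convex subsets of $Y$ with the metric $d_H$. A \emph{selection} of a map $C:M\to\Kk(Y)$ is a map $F:M\to Y$ with $F(x)\in C(x)$ for all $x\in M$. Given a normed space $X$, we say that the pair $(X,Y)$ has the \emph{Lipschitz selection property} if every Lipschitz map $C:X\to\Kk(Y)$ has a Lipschitz selection.

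Two sufficient conditions are classical. One is $\dim Y<\infty$, by (\ref{eqn_Steiner}). Shvartsman \cite{Shv04} and Fefferman and Shvartsman \cite{FS18} developed a far-reaching theory for values of bounded dimension, with constants depending on that dimension. The other is $\dim X=1$, where one can follow the moving set step by step, see \cite{Her71,BC00}.

In the negative direction, the order $\sqrt k$ in (\ref{eqn_Steiner}) is optimal among all rules that pick a point from every $K$, and no Lipschitz rule exists in infinite dimensions, see \cite{Yos88,PY89}. In these results the domain is the space of convex sets itself. Another counterexample, with unbounded values, is given by the fibres of the quotient map of Aharoni and Lindenstrauss \cite{AL78}, and it also has an infinite-dimensional domain. For general domains, Messerschmidt \cite{Mes19} constructed selections that are pointwise Lipschitz on a dense set. To our knowledge, the case $2\le\dim X<\infty$, $\dim Y=\infty$ has remained undecided, and so has the case of two infinite-dimensional Hilbert spaces.

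We settle all the remaining cases by proving that
\begin{equation}\label{eqn_main}
(X,Y)\text{ has the Lipschitz selection property}\iff\dim X\le1\ \text{ or }\ \dim Y<\infty.
\end{equation}
The failure is as strong as the measure allows. For every infinite-dimensional $Y$ there is a Lipschitz map $C:\R^2\to\Kk(Y)$ with no Lipschitz selection over any set of positive measure. In particular, every selection of $C$ is non-differentiable almost everywhere.

The result comes from a finite-dimensional estimate. Let $\sigma(k)$ be the infimum of all $L$ such that every $1$-Lipschitz map $C:\R^2\to\Kk(\R^k)$ has an $L$-Lipschitz selection, both spaces being Euclidean. We show that
\begin{equation}\label{eqn_sigma}
c\,\frac{k^{1/4}}{\sqrt{\log k}}\le\sigma(k)\le\sqrt k\quad\text{for all }k\ge2,
\end{equation}
with an absolute constant $c>0$. The upper bound is (\ref{eqn_Steiner}). We know of no earlier lower bound for $\sigma(k)$ that tends to infinity.

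The construction borrows three ideas from other subjects. A colouring by parity, in which every three-coloured triangle has an odd determinant, appears in Monsky's theorem \cite{Mon70}. The motion of a chain of rods is the $n$-trailer system of control theory \cite{Lau93}, and our use of it is close in spirit to the square sum estimate of Jones \cite{Jon90}. Adding up a quadratic gain over many scales is the mechanism of the non-embedding results of Laakso \cite{Laa02} and Lang and Plaut \cite{LP01}. The proof has three steps.

Firstly, we place three linear constraints on small discs around three planar lattices. Any two of the constraints can be met at once, but all three cannot. No long thin rectangle meets all three lattices, so the constraints are cheap to meet for a point that moves along a straight line.

Secondly, we repeat the constraints at $N$ scales, using two new coordinates for each scale. A moving point drags a chain of $N$ rods, and the $j$-th rod tells it which line to expect at the $j$-th scale. By Pythagoras' theorem, the total cost of all changes of direction is bounded independently of $N$. The convex hull over all positions of the chain is then a $6$-Lipschitz map $\R^2\to\Kk(\R^{2N})$.

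Thirdly, a selection depends only on the point and cannot use the chain. By a capacity estimate, each scale contributes of order $N^{-1/2}/\log N$ to its Dirichlet energy. Summing over the scales gives (\ref{eqn_sigma}), and Dvoretzky's theorem transfers the example to any infinite-dimensional space.

We do not determine the exact order of $\sigma(k)$. The gap between the two sides of (\ref{eqn_sigma}) remains open.

The sections follow these steps. Section \ref{sec_lattice} treats the constraints at one scale, and Section \ref{sec_rods} the chain of rods. In Section \ref{sec_map}, we combine them into a Lipschitz map with values in $\Kk(\R^{2N})$. In Section \ref{sec_energy}, we estimate the energy of its selections and obtain (\ref{eqn_sigma}). Section \ref{sec_infinite} contains the example in an infinite-dimensional space, and Section \ref{sec_class} the proof of (\ref{eqn_main}).

\section{Three Lattices and Thin Rectangles}\label{sec_lattice}

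Here we construct a function $G$ of a point and a direction. It meets three linear constraints near three lattices, and it varies slowly when the point moves in the given direction.

Until the end of Section \ref{sec_energy}, fix an integer $N\ge1$ and put
\begin{equation}\label{eqn_param}
\delta=\frac{1}{10}N^{-1/4},\qquad\eta=100\delta^2=N^{-1/2},\qquad b=\frac{6\delta}{\eta}=\frac{0.06}{\delta}.
\end{equation}
Let $a_1=(0,0)$, $a_2=(1,0)$, $a_3=(0,1)$ and
$$A_i=a_i+2\Z^2,\quad i=1,2,3.$$
Let $e_1,e_2,e_3\in\R^2$ be unit vectors with $e_1+e_2+e_3=0$, so that $\ip{e_i}{e_l}=-1/2$ for $i\ne l$.

We write $\Sph$ for the unit circle and $u^\perp$ for the rotation of $u$ by a right angle. For $u\in\Sph$, define a norm on $\R^2$ by
$$|w|_u=\max\big\{|\ip{w}{u^\perp}|,\ \eta|\ip{w}{u}|\big\}.$$
Its balls are thin rectangles pointing in the direction $u$. Since $\eta\le1$, we have
\begin{equation}\label{eqn_norm}
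|w|_u\le|w|\le\frac{\sqrt2}{\eta}|w|_u,\qquad|w|_{u'}\le|w|_u+|w|\,|u-u'|.
\end{equation}
For $x\in\R^2$ and $u\in\Sph$, let
$$\vphi_i(x,u)=\max_{a\in A_i}\big(4\delta-|x-a|_u\big)_+,\qquad G(x,u)=\sum_{i=1}^3\vphi_i(x,u)\,e_i.$$

\begin{theorem}\label{thm_G}
For all $x,x'\in\R^2$ and $u,u'\in\Sph$, the following hold.
\begin{enumerate}[(a)]
\item $|G(x,u)|\le4\delta$.
\item If $\dist(x,A_i)\le\delta$, then $\ip{G(x,u)}{e_i}\ge\delta$.
\item $|G(x,u)-G(x',u')|\le2\big(|x-x'|_u+b\,|u-u'|\big)$.
\end{enumerate}
\end{theorem}

The proof rests on an observation about parity.

\begin{lemma}\label{lem_parity}
A closed rectangle of area less than $1$, in any position, is disjoint from at least one of $A_1,A_2,A_3$.
\end{lemma}

\begin{proof}
Let $q_i\in A_i$ for $i=1,2,3$. Then
$$\det(q_2-q_1,q_3-q_1)\equiv\det(a_2-a_1,a_3-a_1)=1\pmod2,$$
so the triangle $q_1q_2q_3$ has area at least $1/2$. A triangle inside a rectangle has at most half the area of the rectangle.
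\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_G}]
The rectangle $\{w:|x-w|_u\le4\delta\}$ has area $64\delta^2/\eta=0.64$. By Lemma \ref{lem_parity}, at most two of the three numbers $\vphi_i(x,u)\in[0,4\delta]$ are nonzero.

For $t,t'\in[0,4\delta]$ and $i\ne l$, we have
$$|te_i+t'e_l|^2=t^2+t'^2-tt'\le\max\{t,t'\}^2.$$
This proves (a).

If $\dist(x,A_i)\le\delta$, then $\vphi_i(x,u)\ge3\delta$ by (\ref{eqn_norm}). At most one other $\vphi_l(x,u)$ is nonzero, hence
$$\ip{G(x,u)}{e_i}\ge3\delta-\frac12\cdot4\delta=\delta.$$
This proves (b).

By definition, $\vphi_i(\cdot,u)$ is $1$-Lipschitz for the norm $|\cdot|_u$. Suppose that $\vphi_i(x',u)>0$ and that the maximum is attained at $a$. By (\ref{eqn_norm}), we have $|x'-a|\le4\sqrt2\,\delta/\eta\le b$, and therefore
$$\vphi_i(x',u')\ge4\delta-|x'-a|_{u'}\ge\vphi_i(x',u)-b\,|u-u'|.$$
The inequality between the two outer terms is trivial if $\vphi_i(x',u)=0$, and the roles of $u,u'$ can be exchanged. Hence
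$$|\vphi_i(x,u)-\vphi_i(x',u')|\le|x-x'|_u+b\,|u-u'|.$$
Finally, $|\sum_it_ie_i|\le2\max_i|t_i|$ for all real $t_1,t_2,t_3$. By convexity it suffices to check this for $t_i=\pm1$, where the left side is $0$ or $2$. This proves (c).
\end{proof}

\section{Chain of Rods}\label{sec_rods}

This section shows that a chain of rods can follow a moving point with a total turning cost that does not depend on the number of rods.

Let $\ell_1,\ldots,\ell_N>0$. A \emph{chain} with head $x\in\R^2$ is given by directions $\bu=(u_1,\ldots,u_N)\in\Sph^N$. Its joints are
\begin{equation}\label{eqn_joints}
p_j=p_j(x,\bu)=x-\sum_{l=j+1}^N\ell_lu_l,\quad j=0,\ldots,N.
\end{equation}
Thus $p_N=x$, and the $j$-th rod goes from $p_{j-1}$ to $p_j=p_{j-1}+\ell_ju_j$.

\begin{theorem}\label{thm_rods}
Let $x(t)=x(0)+tv$ with $|v|=1$, and let $\bu(0)\in\Sph^N$ be arbitrary. There is a smooth curve $\bu(t)\in\Sph^N$, $t\in\R$, with this initial value, such that the joints $p_j(t)=p_j(x(t),\bu(t))$ satisfy
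\begin{equation}\label{eqn_rod}
|\dot p_j|\le1,\qquad|\ip{\dot p_j}{u_j^\perp}|=\ell_j|\dot u_j|\qquad\text{for }j=1,\ldots,N,
\end{equation}
and
\begin{equation}\label{eqn_Bessel}
\sum_{j=1}^N\ell_j^2|\dot u_j|^2\le1
\end{equation}
at all times.
\end{theorem}

\begin{proof}
We let the rear end of each rod move along the rod. Define smooth functions $v_N,\ldots,v_0:\Sph^N\to\R^2$ by
$$v_N=v,\qquad v_{j-1}=\ip{v_j}{u_j}\,u_j,$$
and consider the system
$$\ell_j\dot u_j=v_j-v_{j-1}=\ip{v_j}{u_j^\perp}\,u_j^\perp,\quad j=1,\ldots,N.$$
This is a smooth vector field tangent to the compact manifold $\Sph^N$, so the solution exists for all times. By (\ref{eqn_joints}),
$$\dot p_j=v-\sum_{l=j+1}^N(v_l-v_{l-1})=v_j.$$
Since $v_{j-1}$ is an orthogonal projection of $v_j$, we have
$$|v_j|^2=|v_{j-1}|^2+\ell_j^2|\dot u_j|^2.$$
This gives (\ref{eqn_rod}). Summing over $j$, we obtain $\sum_j\ell_j^2|\dot u_j|^2=1-|v_0|^2$, which gives (\ref{eqn_Bessel}).
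\end{proof}

\begin{remark}
The system above is the kinematic model of a vehicle with trailers, see \cite{Lau93}. For us it matters that (\ref{eqn_Bessel}) holds at every instant and from every initial position of the chain.
\end{remark}

\section{Lipschitz Map into $\Kk(\R^{2N})$}\label{sec_map}

We now attach a rescaled copy of $G$ to each rod. The result is a Lipschitz convex-valued map whose values obey the constraints of Section \ref{sec_lattice} at $N$ scales.

Fix $\lambda\in(0,1]$ and let
$$\lambda_j=\delta^{2(j-1)}\lambda,\qquad\ell_j=b\lambda_j,\qquad j=1,\ldots,N.$$
We write the elements of $\R^{2N}$ as $y=(y_1,\ldots,y_N)$ with $y_j\in\R^2$. Define $\Phi:\R^2\times\Sph^N\to\R^{2N}$ by
$$\Phi_j(x,\bu)=\lambda_j\,G\big(p_j(x,\bu)/\lambda_j,\ u_j\big),\quad j=1,\ldots,N,$$
and let
$$C_{N,\lambda}(x)=\conv\{\Phi(x,\bu):\bu\in\Sph^N\}.$$
Since $\Phi$ is continuous and $\Sph^N$ is compact, we have $C_{N,\lambda}(x)\in\Kk(\R^{2N})$.

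\begin{theorem}\label{thm_map}
The map $C_{N,\lambda}:\R^2\to\Kk(\R^{2N})$ has the following properties.
\begin{enumerate}[(a)]
\item Its values are contained in the unit ball.
\item If $\dist(x,\lambda_jA_i)\le\delta\lambda_j/2$, then $\ip{y_j}{e_i}\ge\delta\lambda_j$ for all $y\in C_{N,\lambda}(x)$.
\item It is $6$-Lipschitz.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm_G}(a), we have $|\Phi|\le4\delta\sum_j\lambda_j\le4\delta/(1-\delta^2)\le1$. This proves (a).

By (\ref{eqn_param}) and (\ref{eqn_joints}), for all $\bu$ we have
$$|p_j(x,\bu)-x|\le\sum_{l>j}b\lambda_l\le\frac{b\,\delta^2}{1-\delta^2}\lambda_j=\frac{0.06\,\delta}{1-\delta^2}\lambda_j\le\frac{\delta\lambda_j}{2}.$$
Under the assumption of (b), it follows that $\dist(p_j/\lambda_j,A_i)\le\delta$. By Theorem \ref{thm_G}(b), we have $\ip{\Phi_j(x,\bu)}{e_i}\ge\delta\lambda_j$. This inequality is linear, so it passes to the convex hull.

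To prove (c), let $x\ne x'$ and $\bu\in\Sph^N$. Move the head from $x$ to $x'$ along the segment at unit speed, and let $\bu(t)$ be the curve from Theorem \ref{thm_rods} with $\bu(0)=\bu$. Put $y(t)=\Phi(x(t),\bu(t))$. By Theorem \ref{thm_G}(c),
$$|y_j(t')-y_j(t)|\le2\Big(|p_j(t')-p_j(t)|_{u_j(t)}+\ell_j|u_j(t')-u_j(t)|\Big).$$
Hence $y$ is a Lipschitz curve. By (\ref{eqn_rod}), we have $|\dot p_j|_{u_j}\le\ell_j|\dot u_j|+\eta$. Therefore, for almost every $t$,
$$|\dot y_j|\le2\big(|\dot p_j|_{u_j}+\ell_j|\dot u_j|\big)\le4\ell_j|\dot u_j|+2\eta.$$
By (\ref{eqn_Bessel}) and (\ref{eqn_param}),
$$|\dot y|\le4\Big(\sum_{j=1}^N\ell_j^2|\dot u_j|^2\Big)^{1/2}+2\eta\sqrt N\le6.$$
Thus $\Phi(x,\bu)$ lies within distance $6|x-x'|$ of $C_{N,\lambda}(x')$. The closed $6|x-x'|$-neighbourhood of a convex set is convex, so it contains all of $C_{N,\lambda}(x)$. Exchanging $x$ and $x'$, we obtain (c).
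\end{proof}

\section{Energy of Selections of $C_{N,\lambda}$}\label{sec_energy}

In this section, we bound the Lipschitz constant of a selection from below, by adding up its Dirichlet energies at the $N$ scales. We allow the selection to be undefined on a small part of the domain. Lebesgue measure is denoted by $|\cdot|$, and squares have sides parallel to the axes.

\begin{theorem}\label{thm_energy}
There is an absolute constant $c_0>0$ with the following property. Let $Q$ be a closed square of side at least $8\lambda$, and let $E\subseteq Q$ be a measurable set with $|Q\setminus E|\le10^{-6}|Q|$. If $F:E\to\R^{2N}$ is an $L$-Lipschitz selection of $C_{N,\lambda}|_E$, then
$$L\ge c_0\frac{N^{1/4}}{\sqrt{\log(2N)}}.$$
\end{theorem}

We prepare the proof with two lemmas. Let $T_0=(-1/2,3/2)^2$. The \emph{cells of level $j$} are the squares
$$T=\lambda_j(z+T_0),\quad z\in2\Z^2.$$
They are disjoint and cover the plane up to a null set. Such a cell contains three disjoint discs
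$$B_{T,i}=B\big(\lambda_j(z+a_i),\ \delta\lambda_j/2\big),\quad i=1,2,3,$$
which together occupy the fraction
$$\kappa=\frac{3\pi\delta^2}{16}$$
of its area. Let $\Tt_j$ be the set of cells of level $j$ contained in $Q$. We call $T\in\Tt_j$ \emph{good} if $|B_{T,i}\cap E|\ge|B_{T,i}|/2$ for $i=1,2,3$, and \emph{bad} otherwise.

The set $E$ may miss all the discs of some level, because $\kappa$ is small. The first lemma says that this cannot happen at most levels.

\begin{lemma}\label{lem_good}
Under the assumptions of Theorem \ref{thm_energy}, we have
$$\sum_{j=1}^N\ \sum_{T\in\Tt_j\text{ good}}|T|\ge\frac N8|Q|.$$
\end{lemma}

\begin{proof}
Let $s$ be the side of $Q$. The cells in $\Tt_j$ have side $2\lambda_j$, so their total area is at least $(s-4\lambda_j)^2\ge|Q|/4$. It suffices to show that the bad cells of all levels have total area at most $N|Q|/8$.

Let $D_j$ be the union of the discs $B_{T,i}$ over $T\in\Tt_j$ and $i=1,2,3$. Then $|D_j|\le\kappa|Q|$. Let $j<l$ and let $B$ be one of the discs of $D_j$. A cell of level $l$ has diameter
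$$2\sqrt2\,\lambda_l\le2\sqrt2\,\delta^2\lambda_j\le\delta\lambda_j/2.$$
Hence the cells of level $l$ that meet $B$ lie in the concentric disc of twice the radius, and $|B\cap D_l|\le4\kappa|B|$. Summing over $B$, we obtain
$$|D_j\cap D_l|\le4\kappa^2|Q|.$$
Let $n=\sum_j\indi_{D_j}$. Since $N\kappa=3\pi\sqrt N/1600\ge1/200$, we have
$$\int_Qn^2\,\md x\le\big(N\kappa+4N^2\kappa^2\big)|Q|\le(15N\kappa)^2|Q|.$$
By the Cauchy--Schwarz inequality,
$$\sum_{j=1}^N|D_j\setminus E|=\int_{Q\setminus E}n\,\md x\le15\cdot10^{-3}N\kappa|Q|.$$
A bad cell $T\in\Tt_j$ satisfies $|(T\cap D_j)\setminus E|\ge\kappa|T|/6$. Therefore the total area of the bad cells is at most $0.09\,N|Q|\le N|Q|/8$.
\end{proof}

The second lemma is a form of the familiar estimate for the capacity of a small disc. We write $h_S$ for the mean value of $h$ over $S$, and put
$$\Lambda=8\pi\big(8+\log(3/\delta)\big).$$

\begin{lemma}\label{lem_cap}
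Let $a\in\{a_1,a_2,a_3\}$, and let $S$ be a measurable subset of $B(a,\delta/2)$ with at least half of its area. Then every Lipschitz function $h:T_0\to\R$ satisfies
$$|h_S-h_{T_0}|^2\le\Lambda\int_{T_0}|\nabla h|^2\,\md x.$$
\end{lemma}

\begin{proof}
We use \cite[Lemma 7.16]{GT01}: if $\Omega\subseteq\R^2$ is a bounded convex domain and $h\in W^{1,1}(\Omega)$, then for almost every $x\in\Omega$
$$|h(x)-h_\Omega|\le\frac{(\operatorname{diam}\Omega)^2}{2|\Omega|}\int_\Omega\frac{|\nabla h(y)|}{|x-y|}\,\md y.$$
For $\Omega=T_0$ the factor in front of the integral is $1$. Averaging over $x\in S$, we obtain
$$|h_S-h_{T_0}|\le\int_{T_0}|\nabla h(y)|\,g(y)\,\md y,\qquad g(y)=\frac1{|S|}\int_S\frac{\md x}{|x-y|}.$$
Let $r=\delta/2$. The integral of $|x-y|^{-1}$ over any disc of radius $r$ is at most $2\pi r$, so $g\le4/r$ everywhere. If $|y-a|\ge2r$, then $g(y)\le2/|y-a|$. Since $T_0\subseteq B(a,3)$, we have
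$$\int_{T_0}g^2\,\md y\le64\pi+8\pi\log\frac3{2r}=\Lambda.$$
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_energy}]
By Kirszbraun's theorem \cite{Kir34}, a Lipschitz map from a subset of one Euclidean space to another extends to the whole space with the same constant. We extend $F=(F_1,\ldots,F_N)$ to $\R^2$ in this way. With $|\nabla F_j|$ denoting the Hilbert--Schmidt norm of the derivative, we have
\begin{equation}\label{eqn_upper}
\sum_{j=1}^N|\nabla F_j|^2\le2L^2\quad\text{almost everywhere.}
\end{equation}

Let $T=\lambda_j(z+T_0)$ be a good cell, and let
$$f(x)=\lambda_j^{-1}F_j\big(\lambda_j(z+x)\big),\quad x\in T_0.$$
Since $e_1+e_2+e_3=0$, there is an index $i$ such that $h=\ip{f}{e_i}$ has mean value $h_{T_0}\le0$. Let $S\subseteq B(a_i,\delta/2)$ be the set that corresponds to $B_{T,i}\cap E$ under the rescaling. By Theorem \ref{thm_map}(b), we have $h\ge\delta$ on $S$. Since $T$ is good, Lemma \ref{lem_cap} applies and gives
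$$\delta^2\le\Lambda\int_{T_0}|\nabla f|^2\,\md x=\frac{4\Lambda}{|T|}\int_T|\nabla F_j|^2\,\md x.$$

Cells of the same level are disjoint, and different levels involve different components of $F$. By (\ref{eqn_upper}) and Lemma \ref{lem_good},
$$2L^2|Q|\ge\sum_{j=1}^N\ \sum_{T\in\Tt_j\text{ good}}\int_T|\nabla F_j|^2\,\md x\ge\frac{\delta^2}{4\Lambda}\cdot\frac N8|Q|.$$
Since $\delta^2N=\sqrt N/100$, we conclude that
$$L^2\ge\frac{\sqrt N}{6400\,\Lambda}.$$
Finally, $\Lambda=8\pi(8+\log30+\frac14\log N)$ is at most an absolute constant times $\log(2N)$.
\end{proof}

This yields the lower bound in (\ref{eqn_sigma}).

\begin{corollary}
There is an absolute constant $c>0$ such that $\sigma(k)\ge c\,k^{1/4}/\sqrt{\log k}$ for all $k\ge2$.
\end{corollary}

\begin{proof}
Let $N=\lfloor k/2\rfloor$ and regard $\R^{2N}$ as a subspace of $\R^k$. By Theorem \ref{thm_map}(c), the map $\frac16C_{N,1}$ is $1$-Lipschitz. If $F$ is a Lipschitz selection of it, apply Theorem \ref{thm_energy} to $6F$ with $E=Q=[0,8]^2$.
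\end{proof}

\section{Non-Existence of Lipschitz Selections when $\dim Y=\infty$}\label{sec_infinite}

Here we add up the maps $C_{N,\lambda}$ inside an arbitrary infinite-dimensional Banach space, and obtain a single map whose selections are irregular almost everywhere.

\begin{theorem}\label{thm_infinite}
Let $Y$ be an infinite-dimensional Banach space. There is a Lipschitz map $C:\R^2\to\Kk(Y)$ with the following property: if $E\subseteq\R^2$ and $C|_E$ has a Lipschitz selection, then $E$ has Lebesgue measure zero.
\end{theorem}

We use Dvoretzky's theorem \cite{Dvo61} in this form: for every infinite-dimensional normed space and every $k$, there is a linear map $J$ from the Euclidean space $\R^k$ into it with $|w|/2\le\|Jw\|\le|w|$. Together with Mazur's construction of basic sequences, it gives the following standard fact.

\begin{lemma}\label{lem_blocks}
Let $k_1,k_2,\ldots$ be positive integers. There are a closed subspace $Z\subseteq Y$ and linear maps $J_m:\R^{k_m}\to Z$ and $P_m:Z\to\R^{k_m}$ such that
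$$\|J_m\|\le1,\qquad\|P_m\|\le8,\qquad P_mJ_m=\mathrm{id},\qquad P_mJ_l=0\ \text{ for }l\ne m.$$
\end{lemma}

\begin{proof}
Take numbers $\gamma_m>1$ with $\prod_m\gamma_m\le2$. Assume that $J_1,\ldots,J_{m-1}$ have been chosen, and let $W$ be the sum of their ranges. Since $W$ is finite-dimensional, there are finitely many functionals $\psi$ in the unit ball of $Y^*$ such that $\|y\|\le\gamma_m\max_\psi|\psi(y)|$ for all $y\in W$. Their common kernel is infinite-dimensional. Let $J_m$ be a map into this kernel given by Dvoretzky's theorem. Then
$$\|y\|\le\gamma_m\|y+J_mw\|\quad\text{for all }y\in W,\ w\in\R^{k_m}.$$
By iteration, every initial partial sum of a finite sum $y=\sum_lJ_lw_l$ has norm at most $2\|y\|$. Hence $\|J_mw_m\|\le4\|y\|$ and $|w_m|\le8\|y\|$. Put $P_my=w_m$, and extend $P_m$ by continuity to the closure $Z$ of the space of such finite sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_infinite}]
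Choose integers $N_m$ with
$$c_0\frac{N_m^{1/4}}{\sqrt{\log(2N_m)}}\ge4^m,$$
and let $C_m=C_{N_m,2^{-m}}$. Apply Lemma \ref{lem_blocks} with $k_m=2N_m$, and define
$$C(x)=\Big\{\sum_{m=1}^\infty2^{-m}J_mw_m:\ w_m\in C_m(x)\text{ for all }m\Big\}.$$
By Theorem \ref{thm_map}(a), the series converges uniformly. Hence $C(x)$ is a continuous affine image of the compact convex set $\prod_mC_m(x)$, and $C(x)\in\Kk(Y)$. By Theorem \ref{thm_map}(c), the map $C$ is $6$-Lipschitz.

Suppose that $E$ is not a null set and that $F$ is an $L$-Lipschitz selection of $C|_E$. Then $F$ extends to an $L$-Lipschitz map on the closure $\overline E$. The extension is still a selection, because $C$ is continuous and has closed values. Since $|\overline E|>0$, the Lebesgue density theorem gives a closed square $Q$ with
$$|Q\setminus\overline E|\le10^{-6}|Q|.$$
For each $m$, the map $2^mP_mF$ is a selection of $C_m$ on $Q\cap\overline E$, with Lipschitz constant at most $8\cdot2^mL$. For all large $m$, the side of $Q$ is at least $8\cdot2^{-m}$. Theorem \ref{thm_energy} then gives
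$$8\cdot2^mL\ge4^m,$$
which is impossible as $m\to\infty$.
\end{proof}

In particular, the conclusion of Rademacher's theorem fails for every selection.

\begin{corollary}\label{cor_pointwise}
Let $C$ be as in Theorem \ref{thm_infinite}. Every selection $F$ of $C$ satisfies
$$\limsup_{x'\to x}\frac{\|F(x')-F(x)\|}{|x'-x|}=\infty\quad\text{for almost every }x\in\R^2.$$
\end{corollary}

\begin{proof}
The upper limit is finite exactly on the union over $n\ge1$ of the sets
$$E_n=\big\{x:\|F(x')-F(x)\|\le n|x'-x|\text{ whenever }|x'-x|\le1/n\big\}.$$
Each $E_n$ is a countable union of sets of diameter at most $1/n$, and $F$ is $n$-Lipschitz on each of them. By Theorem \ref{thm_infinite}, they are null sets.
\end{proof}

\begin{remark}
Messerschmidt \cite{Mes19} obtains selections that are pointwise Lipschitz on a dense set. By Corollary \ref{cor_pointwise}, such a set cannot in general have positive measure, even for a globally Lipschitz map from the plane into $\Kk(\ell^2)$.
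\end{remark}

\section{Pairs with the Lipschitz Selection Property}\label{sec_class}

It remains to combine Theorem \ref{thm_infinite} with the two classical positive results, whose short proofs we recall.

\begin{theorem}\label{thm_class}
Let $X$ be a normed space and $Y$ a Banach space. Then $(X,Y)$ has the Lipschitz selection property if and only if $\dim X\le1$ or $\dim Y<\infty$. In all other cases there is a Lipschitz map $X\to\Kk(Y)$ that has no Lipschitz selection on any nonempty open set.
\end{theorem}

\begin{proof}
If $\dim Y<\infty$, we pass to an equivalent Euclidean norm and take $F(x)=s(C(x))$, which is Lipschitz by (\ref{eqn_Steiner}).

The case $X=\{0\}$ is trivial. Let $X=\R$, let $C$ be $L$-Lipschitz, and fix $y_0\in C(0)$. For $h>0$, choose points $y_n\in C(nh)$, $n\in\Z$, successively in both directions, so that $\|y_{n+1}-y_n\|\le Lh$. The piecewise affine map $F_h$ with $F_h(nh)=y_n$ is $L$-Lipschitz and satisfies $\dist(F_h(t),C(t))\le2Lh$. Since $C(t)$ is compact, the sequence $F_{1/m}(t)$ is relatively compact for each $t$. By the Arzel\`a--Ascoli theorem, a subsequence of $F_{1/m}$ converges to an $L$-Lipschitz selection.

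Now let $\dim X\ge2$ and $\dim Y=\infty$. Take an injective linear map $\iota:\R^2\to X$. By the Hahn--Banach theorem, there is a bounded linear map $\pi:X\to\R^2$ with $\pi\iota=\mathrm{id}$. Let $C$ be as in Theorem \ref{thm_infinite}. Then $C\circ\pi$ is Lipschitz. If $F$ were a Lipschitz selection of $C\circ\pi$ near a point $x_0$, then
$$w\mapsto F\big(x_0+\iota(w-\pi x_0)\big)$$
would be a Lipschitz selection of $C$ near $\pi x_0$. This contradicts Theorem \ref{thm_infinite}.
\end{proof}

\begin{remark}
The loss of regularity is at most logarithmic, so a counterexample needs unboundedly many scales. Let $C:[0,1]^2\to\Kk(Y)$ be $1$-Lipschitz. Consider the nested triangulations obtained by cutting the dyadic squares of side $2^{-j}$ along parallel diagonals. Suppose that $F^{(j)}$ is affine on the triangles of level $j$ and that $F^{(j)}(a)\in C(a)$ at each vertex $a$. By convexity, $\dist(F^{(j)}(x),C(x))\le\sqrt2\,2^{-j}$ for all $x$. Define $F^{(j+1)}$ by moving the value at each new vertex $a$ to a nearest point of $C(a)$. Then $F^{(j+1)}-F^{(j)}$ has supremum norm $O(2^{-j})$ and Lipschitz constant $O(1)$. Hence $F^{(j)}$ converges to a selection with modulus of continuity $O(t\log(1/t))$ as $t\to0$.
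\end{remark}

\end{document}
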